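\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Em}[1]{\textbf{#1}}
\def\ee{\epsilon}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\V{{\mathcal V}}
\def\CC{{\mathcal C}}
\def\one{{\bf 1}}
\def\cxy{c_{\rm xy}}
\def\Cox{\hfill $\Box$}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf A short proof of the saddle selection theorem for smooth,
bivariate rational functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5ex}

\begin{abstract}
Let
$$F(x,y) = \frac{P(x,y)}{Q(x,y)} = \sum_{r,s \geq 0} a_{rs} x^r y^s$$
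be a rational function whose curve of poles is smooth. DeVries, van der
Hoeven and Pemantle~\cite{DHP} determined, with no minimality
hypothesis, which saddles on this curve govern the asymptotics of
$a_{rs}$ and how the cycle of integration passes through them. They
describe the curve near the axes by Puiseux series and then carry a
cycle down through the critical values one at a time. We prove their
theorem without Puiseux series, Morse theory or induction. Every
admissible cycle is the jump locus of an integer-valued function on the
curve that equals~1 where $x$ is very small and~0 where $y$ is very
small. The contributing saddles are the points at which this function
is forced to jump.
\end{abstract}

\vfill
\noindent Subject class: 05A15
\end{titlepage}

\section{Introduction}

Let $F = P/Q = \sum a_{rs} x^r y^s$ be a rational generating function
whose pole curve $\V$ is smooth. A residue computation expresses
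$a_{rs}$ as an integral over a homology class $\alpha$ on $\V$. When
$(r,s)$ goes to infinity in the direction $(\hat r, \hat s)$, the size
of the integrand is controlled by the height
\begin{equation} \label{eq:h}
h(x,y) := - \hat r \log |x| - \hat s \log |y| \, .
\end{equation}
To apply the saddle point method one needs the least height $c_*$ to
which $\alpha$ can be lowered, the set $\Xi$ of saddles on which it is
then caught, and the route it takes through each of them.

The case of a saddle on the boundary of the domain of convergence was
treated in~\cite{PW1}. The general smooth bivariate case is the main
result of DeVries, van der Hoeven and
Pemantle~\cite[Theorems~3.4 and~3.5]{DHP}. High on the curve, either
$x$ or $y$ is small. Their theorem says that $c_*$ is the height at
which these two parts of the curve first touch, and that $\Xi$ is the
set of points of contact. Their proof identifies $\alpha$ near the axes
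from Puiseux expansions. It lowers the cycle by gradient flow, with a
surgery at each critical value, and it uses a Morse-theoretic
decomposition of relative homology to see where the descent must stop.
The subject is also treated in~\cite{devries,PWM}. We know of no
account that proves the theorem by a different route.

In this paper no cycle is deformed. We describe at once all the
representatives of $\alpha$ lying below a given height
(Lemma~\ref{lem:key}) and read off the theorem from that description.
The only tools are the local normal form of a holomorphic function and
simplicial homology on a surface.

The statement, the division into $x$- and $y$-components, and the use of
the boundary of the $x$-components as a cycle all come from~\cite{DHP}.
The device we add is an old one. Numbering regions so that the numbers
jump across a curve is the winding number, or Alexander
numbering~\cite{alexander}. The resulting correspondence between
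homologous cycles of codimension one and cuts is standard in
computational topology~\cite{DHM,BMN}; see~\cite{CPS} for cycles of
least maximum height on surfaces. The identity $c_* = \cxy$ below is a
continuous form of the bottleneck duality between paths and
cuts~\cite{EF}. Our computation of the coefficients is an elementary
version of intersecting with dual thimbles~\cite{pham}.

Section~\ref{sec:background} defines $\alpha$, $c_*$ and $\Xi$ and fixes
conventions for chains. Section~\ref{sec:ident} contains the whole
proof: two lemmas, followed by the characterizations of $c_*$
(Theorem~\ref{th:critval}) and of $\Xi$ (Theorem~\ref{th:Xi}). One
clause of~\cite[Theorem~3.4]{DHP} needs a small correction, which does
not affect the asymptotics; this is explained in
Remarks~\ref{rem:compare} and Example~\ref{eg:lemniscate}.
Section~\ref{sec:computation} derives the test on which the algorithm
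of~\cite{DHP} is based.

\section{Background} \label{sec:background}

Throughout, $P$ and $Q$ are polynomials with $Q(0,0) \neq 0$, and
$$\V := \{ (x,y) \in (\C^*)^2 : Q(x,y) = 0 \} \, .$$
(This curve is called $\V'$ in~\cite{DHP}.) Fix real
$\hat r, \hat s \geq 0$ with $\hat r + \hat s = 1$. Our hypotheses are
those of~\cite[Theorem~3.4]{DHP}: \Em{$\V$ is smooth, meaning that
$dQ \neq 0$ on it, and $h : \V \to \R$ is proper with isolated critical
points.} The critical points are called \Em{saddles}. They may be
degenerate, and several may have the same height. For
$S \subseteq \V$ we write $S^{>c} := S \cap \{ h > c \}$, and likewise
$S^{\leq c}$, and so on.

\subsection{The intersection class}

Fix $\ee > 0$ so small that
\begin{equation} \label{eq:bidisk}
\max (|x|,|y|) > \ee \quad \mbox{on } \V ,
\end{equation}
and that neither the leading coefficient nor the discriminant of $Q$, as
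a polynomial in $y$, vanishes for $0 < |x| \leq \ee$. Put
$$D := \V \cap \{ |x| \leq \ee \} \, .$$
Its boundary $\partial D$ is a finite covering of the circle $|x| = \ee$,
oriented by increasing $\arg x$. The \Em{intersection class} is
$\alpha := [\partial D] \in H_1 (\V ; \Z)$, and
$$c_* := \inf \{ c : \alpha \mbox{ contains a cycle supported in }
   \V^{\leq c} \} \in [-\infty , \infty) \, .$$
These definitions are motivated by the formula
\begin{equation} \label{eq:residue}
a_{rs} = \frac{1}{2 \pi i} \int_\alpha x^{-r} y^{-s} \, \eta \, , \qquad
\eta := - \frac{P \, dx}{x y \, Q_y} = \frac{P \, dy}{x y \, Q_x} \, ,
\end{equation}
valid for $s > \deg_y P$. To obtain it, write Cauchy's formula on the
torus $|x| = |y| = \ee$ and evaluate the integral in $y$ by the residues
outside its circle. The form $\eta$ is holomorphic on $\V$, so any cycle
of $\alpha$ may be used.

\subsection{The height function near a point}

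Let $p \in \V$ have height $c$. Near $p$, the function $h$ is the real
part of a nonconstant holomorphic function. Hence there are an integer
$k \geq 1$ and a closed coordinate disk $N_p = \{ |z| \leq \rho \}$,
centered at $p$, on which
\begin{equation} \label{eq:normal}
h = c + {\rm Re} \, z^k \, .
\end{equation}
In particular $h$ has no local maximum. The point $p$ is a saddle
exactly when $k \geq 2$, and no other point of $N_p$ is a saddle.

The set $N_p^{>c}$ consists of $k$ sectors $R_1 , \ldots , R_k$, the
\Em{regions} at $p$, numbered counterclockwise modulo~$k$. The $k$ radii
on which $z^k \leq 0$ are the \Em{rays} $\gamma_1 , \ldots , \gamma_k$.
We orient them away from $p$ and let $\gamma_j$ lie between $R_j$ and
$R_{j+1}$. The rays cut $N_p$ into closed \Em{wedges}
$W_1 , \ldots , W_k$, with
\begin{equation} \label{eq:wedge}
W_j^{\geq c} = \overline{R_j} \, .
\end{equation}
When $k = 1$, the only wedge is the whole disk.

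\begin{defns} \label{def:Xi}
Suppose $c = c_*$ is finite. Let $\Sigma$ be the finite set of saddles
of height $c$, and choose their disks to be disjoint. For small
$\delta > 0$ and $\sigma \in \Sigma$, the set
$N_\sigma^{\leq c + \delta}$ is star-shaped, while
$N_\sigma^{\leq c - \delta}$ has $k$ components, one at the tip of each
ray. The exact sequence of this pair gives
$$G_\sigma := H_1 (N_\sigma^{\leq c + \delta} , N_\sigma^{\leq c - \delta})
   = \Big \{ \sum_j b_j \gamma_j \; : \; b_j \in \Z , \;
   \sum_j b_j = 0 \Big \} \, .$$
The \Em{projection} of $\alpha$ is the class in
$H_1 (\V^{\leq c + \delta} , \V^{\leq c - \delta})$ of a cycle of
$\alpha$ supported in $\V^{\leq c + \delta}$. Write it as
$\sum_{\sigma \in \Sigma} Z_\sigma$ with $Z_\sigma \in G_\sigma$. The
set of \Em{contributing saddles} is
$\Xi := \{ \sigma \in \Sigma : Z_\sigma \neq 0 \}$.
\end{defns}

These definitions presuppose that the projection does not depend on the
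cycle, and that the $Z_\sigma$ exist and are unique. We do not assume
these facts. They are proved in Theorem~\ref{th:Xi}.

\subsection{Chains and weights}

Each argument below involves the curve $\partial D$, finitely many level
sets of $h$, and the rims and rays of finitely many disks $N_p$. By
properness and~\eqref{eq:normal}, these form a finite union of compact
real-analytic arcs. We use the standard fact that such a union is a
subcomplex of a locally finite triangulation of the surface (see,
e.g.,~\cite{loj}). Chains are simplicial chains for such a
triangulation. Nothing is lost by this, since simplicial and singular
homology agree on subcomplexes and on pairs of subcomplexes.

Orient the triangles by the complex structure. A \Em{weight} is a
function $n$ from the triangles to $\Z$, so that 2-chains are the
weights of finite support. The boundary $\partial n$ gives each oriented
edge the weight on its left minus the weight on its right. If the
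frontier of a set $S$ lies in the 1-skeleton, then $\one_S$ gives
weight~1 to the triangles whose interiors lie in $S$ and~0 to the
others, and $\partial S$ means $\partial \one_S$. We say that $n$ has
the value $v$ on an open set if every triangle meeting that set has
weight~$v$. We need two facts.
\begin{enumerate}[(W1)]
\item A weight $n$ is constant on a connected open set $U$ if and only
if $U$ misses the support of $\partial n$.
\item If, near $p$, the weight $n$ has the value $n_j$ inside the wedge
$W_j$, then $\partial n = \sum_j (n_{j+1} - n_j) \gamma_j$ near $p$.
\end{enumerate}
For (W1), a point lies off the support of $\partial n$ exactly when all
triangles containing it have the same weight, and this common weight is
a locally constant function of the point. For (W2), the ray $\gamma_j$
has $W_{j+1}$ on its left and $W_j$ on its right.

\section{Determining $c_*$ and $\Xi$} \label{sec:ident}

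Let $X^{>c}$ be the union of the components of $\V^{>c}$ on which
$\inf |x| = 0$, and let $Y^{>c}$ be the union of those on which
$\inf |y| = 0$. Both sets are open, and both shrink as $c$ increases.
Put
$$\cxy := \inf \{ c : X^{>c} \cap Y^{>c} = \emptyset \} \, , \qquad
   M := \log (1/\ee) \, .$$

\begin{lem}[components above a level] \label{lem:components}
Let $c \in \R$.
\begin{enumerate}[(i)]
\item $\V^{>c} = X^{>c} \cup Y^{>c}$.
\item $X^{>M} = \V^{>M} \cap D$ and $Y^{>M} = \V^{>M} \setminus D$.
\item $X^{>c}$ and $Y^{>c}$ are disjoint if and only if $c \geq \cxy$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:} If $h$ were bounded on a component $U$ of
$\V^{>c}$, then $\overline U$ would be compact. Since $h = c$ on
$\overline U \setminus U$, there would be a local maximum in $U$,
contrary to~\eqref{eq:normal}. So $h$ is unbounded above on $U$, and
(i) follows from the inequality $h \leq - \log \min (|x|,|y|)$.

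By this inequality and~\eqref{eq:bidisk}, each point of $\V^{>M}$
satisfies either $|x| < \ee < |y|$ or $|y| < \ee < |x|$. These
conditions are open and mutually exclusive, so one of them holds
throughout each component. Together with~(i), this gives~(ii).

For (iii), by monotonicity we need only prove disjointness when
$c = \cxy$. Suppose a component $U$ of $\V^{>c}$ lies in both sets. Then
$c < M$ by~(ii). Since $|x|$ and $|y|$ are bounded away from zero on the
compact set $\{ c \leq h \leq M \}$, the component $U$ meets both
$X^{>M}$ and $Y^{>M}$. A path in $U$ from one to the other is compact,
so it lies in $\V^{>c'}$ for some $c' \in (c,M)$. Then $X^{>c'}$ meets
$Y^{>c'}$, although $c' > \cxy$. This is a contradiction. \Cox

\begin{lem}[the cycles of $\alpha$ below a level] \label{lem:key}
The cycles of $\alpha$ supported in $\V^{\leq c}$ are exactly the
boundaries $\partial n$ of the weights $n$ such that
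\begin{enumerate}[(a)]
\item $n = 1$ on $X^{>c}$ and $n = 0$ on $Y^{>c}$;
\item $n = \one_D$ on $\V^{<\ell}$ for some $\ell \in \R$.
\end{enumerate}
For every such weight, $n - \one_D$ has finite support.
\end{lem}

\noindent{\sc Proof:} By the definition of homology, the cycles of
$\alpha = [\partial \one_D]$ are the boundaries $\partial n$ for which
$n - \one_D$ has finite support.

Take such an $n$, with $\partial n$ supported in $\V^{\leq c}$. It agrees
with $\one_D$ outside a compact subset of $\V$, which gives~(b). For the
same reason $n = 1$ wherever $|x|$ is small enough and,
by~\eqref{eq:bidisk}, $n = 0$ wherever $|y|$ is small enough. By (W1),
$n$ is constant on each component of $\V^{>c}$. This gives~(a).

Conversely, let $n$ satisfy (a) and~(b). By (a) and
Lemma~\ref{lem:components}(i), $\partial n$ is supported in
$\V^{\leq c}$. By (a) and Lemma~\ref{lem:components}(i)--(ii),
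$n = \one_D$ above the height $\max (c,M)$. Thus $n - \one_D$ is
supported in the compact set $\{ \ell \leq h \leq \max (c,M) \}$. \Cox

\medskip
We can now state the two parts of the main result.

\begin{thm}[the minimax height] \label{th:critval} ~
\begin{enumerate}[(i)]
\item Let $c \geq \cxy$ be real. For all sufficiently negative $\ell$,
the cycle $\partial X^{>c} + \partial (D^{<\ell})$ belongs to $\alpha$.
The second summand lies at height $\ell$, and it is zero if $h$ is
bounded below on $D$.
\item $c_* = \cxy$.
\end{enumerate}
\end{thm}

Suppose $c = \cxy$ is finite. Regions are connected, so by
Lemma~\ref{lem:components} each region at a point of height $c$ lies in
exactly one of $X^{>c}$ and $Y^{>c}$. Call it an \Em{$x$-region} or a
\Em{$y$-region} accordingly. At a saddle $\sigma$ of height $c$, set
$Y(j) = 0$ if $R_j$ is an $x$-region and $Y(j) = 1$ if it is a
$y$-region, and put
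\begin{equation} \label{eq:Csigma}
\CC_\sigma := \sum_{j=1}^k \, [Y(j) - Y(j+1)] \, \gamma_j
   \; = \sum_{j \, : \, Y(j) = 0} (\gamma_{j-1} - \gamma_j) \, .
\end{equation}
The last sum lists the paths of integration through $\sigma$.

\begin{thm}[the contributing saddles and their paths] \label{th:Xi}
Suppose $c = c_*$ is finite.
\begin{enumerate}[(i)]
\item The class $\alpha$ contains a cycle
$\Gamma = \sum_{\sigma \in \Sigma} \CC_\sigma + L$, where $L$ is a chain
in $\V^{<c}$.
\item For all sufficiently small $\delta > 0$, the projection of
$\alpha$ to $H_1 (\V^{\leq c + \delta} , \V^{\leq c - \delta})$ is well
defined. It equals $\sum_{\sigma \in \Sigma} Z_\sigma$, with
$Z_\sigma \in G_\sigma$, if and only if $Z_\sigma = \CC_\sigma$ for
every $\sigma$.
\item A saddle $\sigma \in \Sigma$ belongs to $\Xi$ if and only if it
has both an $x$-region and a $y$-region. Equivalently,
$$\Xi = \overline{X^{>c}} \cap \overline{Y^{>c}} \, .$$
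This set is nonempty.
\end{enumerate}
\end{thm}

\noindent{\sc Proof of Theorem~\ref{th:critval}:} Let $c \geq \cxy$, and
take $\ell$ below $c$ and below all heights on $\partial D$. Since
$X^{>c}$ and $Y^{>c}$ are disjoint, the weight
$\one_{X^{>c}} + \one_{D^{<\ell}}$ satisfies (a) and~(b). The frontier
of $D^{<\ell}$ lies at height $\ell$, and $D^{<\ell}$ is empty if
$\ell \leq \inf_D h$. This proves~(i), and hence $c_* \leq \cxy$. If
$c < \cxy$, then $X^{>c}$ meets $Y^{>c}$, so no weight satisfies~(a).
Therefore $c_* \geq \cxy$. \Cox

\medskip
\noindent{\sc Proof of Theorem~\ref{th:Xi}:} (i) We thicken $X^{>c}$ by
wedges. Cover the compact level set $\{ h = c \}$ by the interiors of
the disks $N_\sigma$, $\sigma \in \Sigma$, and of finitely many disks
$N_p$ centered at its other points. Let $A$ be the union of
$\overline{X^{>c}}$ and of all the wedges of these disks that contain an
$x$-region. Then $A$ is closed, and $A^{\geq c} = \overline{X^{>c}}$
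by~\eqref{eq:wedge}. Take $\ell$ below $c$ and below all heights on $A$.
The weight
$$n := \one_A + \one_{D^{<\ell}}$$
satisfies (a) and~(b), so $\Gamma := \partial n$ is a cycle of $\alpha$
in $\V^{\leq c}$. We examine it near a point $q$ of height~$c$.
\begin{itemize}
\item Suppose $q$ is not a saddle and $q \notin \overline{X^{>c}}$. Then
$q$ is outside the closed set $A$, so $\Gamma$ misses $q$.
\item Suppose $q$ is not a saddle and $q \in \overline{X^{>c}}$. A ray
has height $c$ only at its center, so $q$ is interior to a wedge of one
of the covering disks. This wedge meets $X^{>c}$ and is therefore part
of $A$. Thus $q$ is interior to $A$, and again $\Gamma$ misses $q$.
\item Suppose $q = \sigma \in \Sigma$. No covering disk other than
$N_\sigma$ contains $\sigma$. Near $\sigma$, therefore, $n$ has the
value $1 - Y(j)$ inside $W_j$, and $\Gamma = \CC_\sigma$ there by~(W2).
\end{itemize}
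So $L := \Gamma - \sum_\sigma \CC_\sigma$ lies in $\V^{\leq c}$ and
misses the level $c$, as required.

(ii) By Lemma~\ref{lem:key}, any two cycles of $\alpha$ in
$\V^{\leq c + \delta}$ are the boundaries of weights whose difference
has finite support and vanishes on $\V^{> c + \delta}$. The two cycles
are thus homologous within $\V^{\leq c + \delta}$, and the projection is
well defined. The compact chain $L$ lies in $\V^{\leq c - \delta}$ once
$\delta$ is small, so the projection equals $\sum_\sigma \CC_\sigma$.

Suppose it also equals $\sum_\sigma Z_\sigma$, where each
$Z_\sigma \in G_\sigma$ is written as a combination of rays. Then
$\sum_\sigma Z_\sigma + L'$ is a cycle of $\alpha$ for some chain $L'$
in $\V^{\leq c - \delta}$. This cycle lies in $\V^{\leq c}$, so it is
$\partial n'$ for a weight $n'$ satisfying~(a). In a small disk about
$\sigma$ it is supported on the rays. By (W1), $n'$ is constant inside
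each wedge of that disk, and by~(a) its value inside the $j$th wedge is
$1 - Y(j)$. Now (W2) gives $Z_\sigma = \CC_\sigma$.

(iii) By (ii), $\sigma \in \Xi$ exactly when $\CC_\sigma \neq 0$, that
is, when $Y(j)$ is not constant in $j$. The points of
$\overline{X^{>c}} \cap \overline{Y^{>c}}$ are the points of height $c$
with regions of both kinds. Such a point has $k \geq 2$ and is a saddle,
so the two descriptions of $\Xi$ agree. If $\Xi$ were empty, then
$\Gamma = L$ would be a cycle of $\alpha$ in $\V^{\leq c - \delta}$,
contrary to the definition of $c_*$. \Cox

\begin{remarks} \label{rem:compare}
Our statements differ from those printed in~\cite{DHP} in three ways.
\begin{enumerate}[(i)]
\item That paper uses sets $X^{\geq c}$ and $Y^{\geq c}$, formed in the
same way from the components of $\V^{\geq c}$. If $c > c' > \cxy$, these
lie in the disjoint sets $X^{>c'}$ and $Y^{>c'}$. So they are disjoint,
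$X^{\geq c}$ differs from $X^{>c}$ only at height $c$, and
$\partial X^{\geq c} = \partial X^{>c}$. At $c = \cxy$ both contain
$\Xi$. The two conventions therefore give the same $\cxy$. At that
height $X^{\geq c}$ has absorbed part of $Y^{>c}$, and
$\partial X^{\geq c}$ must be read as the limit from above, as it is in
the proof in~\cite{DHP}. This is our $\partial X^{>c}$.
\item The rays in~\cite{DHP} point inward, which affects only an overall
sign. With outward rays, the sign in~\eqref{eq:Csigma} is the one that
goes with~\eqref{eq:residue}.
\item The summand $\partial (D^{<\ell})$ is missing
from~\cite[Theorem~3.4(i)]{DHP}. The next example shows that it is
needed. It has no effect on the asymptotics: in the direction
$(\hat r , \hat s)$ it contributes $O(e^{\ell (r+s)})$
to~\eqref{eq:residue}, and $\ell$ is as negative as we please.
\end{enumerate}
\end{remarks}

\begin{example} \label{eg:lemniscate}
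Take $P = 1$, $Q = 1 - y + x y^2$ and $(\hat r , \hat s) = (1/4 , 3/4)$.
Then $\V$ is parametrized by $y \in \C \setminus \{ 0,1 \}$, with
$$x = \frac{y-1}{y^2} \, , \qquad h = - \frac14 \log |y (y-1)| \, .$$
The function $h$ is proper, and its only saddle is at $y = 1/2$. The
level set through the saddle is a lemniscate, whose lobes about $y = 1$
and $y = 0$ are the $x$- and $y$-components. Hence
$c_* = \frac14 \log 4$ and $\Xi = \{ (-2 , 1/2) \}$, in agreement with
$a_{m,3m} = (-1)^m \binom{2m}{m}$.

The set $D$ consists of punctured disks about $y = 1$ and $y = \infty$.
So $dy/y$ has integral $-2 \pi i$ over $\alpha$, but integral~0 over
$\partial X^{>c}$ for every $c \geq c_*$. The difference is accounted
for by $\partial (D^{<\ell})$, a loop about $y = \infty$.
\end{example}

\section{Effective computation} \label{sec:computation}

The theorems reduce the computation of $c_*$, $\Xi$ and the
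$\CC_\sigma$ to finding one path out of each region at each saddle. The
saddles are the solutions in $(\C^*)^2$ of
$Q = \hat s x Q_x - \hat r y Q_y = 0$. Being isolated solutions of
polynomial equations, they are finite in number.

\begin{cor}[test by paths] \label{cor:test}
For each saddle $\sigma$ and each region $R$ at $\sigma$, there is a
path in $\V^{> h(\sigma)}$ from $R$ to a point of height greater than
$M$. Choose any such path. Label $R$ by $x$ if $|x| < |y|$ at the
endpoint, and by $y$ otherwise. Call a saddle mixed if both labels occur
at it. Then $c_*$ is the greatest height of a mixed saddle, or $-\infty$
if there is none. When $c_*$ is finite, $\Xi$ is the set of mixed
saddles of height $c_*$, and their labels give $\CC_\sigma$
through~\eqref{eq:Csigma}.
\end{cor}

\noindent{\sc Proof:} The paths exist because $h$ is unbounded above on
each component of $\V^{> h(\sigma)}$, as shown in the proof of
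Lemma~\ref{lem:components}. By parts (i) and~(ii) of that lemma, a
region labeled $x$ lies in $X^{> h(\sigma)}$ and a region labeled $y$
lies in $Y^{> h(\sigma)}$. A mixed saddle therefore lies in
$X^{>c} \cap Y^{>c}$ for every $c < h(\sigma)$, so
$h(\sigma) \leq \cxy = c_*$. At height $c_*$ the labels are the types of
the regions, and Theorem~\ref{th:Xi} gives the rest. \Cox

\subsubsection*{Discussion of scope}

The paths in Corollary~\ref{cor:test} need not be monotone in height.
Their numerical construction in ball arithmetic is the subject
of~\cite[Section~4]{DHP}, and the integrals over the $\CC_\sigma$ are
standard saddle point integrals~\cite{PW1}. Neither topic enters the
proofs above, and we add nothing to them. Like~\cite{DHP}, we leave
aside the directions in which $h$ is not proper; see~\cite{BMP} for the
phenomena that arise there.

\end{document}
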